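# Sharp growth of generalized Fourier kernels: the Clifford–Fourier kernel in odd dimensions and the (k,a)-kernel for every reflection group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp polynomial bound for the Clifford–Fourier kernel in odd dimensions, uniformly in the fractional parameter, and give one Bessel formula valid in all dimensions. We determine the exact growth exponent of the $(k,a)$-generalized Fourier kernel of Ben Saïd, Kobayashi and Ørsted for every reflection group, every multiplicity $k\ge0$ and every $a>0$. This decides exactly when that kernel is bounded. We obtain the corresponding result for the radially deformed Clifford kernel.

## 1. Results

Throughout, $\xi=x/|x|$ and $\eta=y/|y|$. A kernel $K(x,y)$ has **growth exponent** $q$ if $\sup_{|x||y|=r}|K(x,y)|$ is $O((1+r)^q)$ but is not $o(r^q)$ as $r\to\infty$. Such a kernel is bounded if and only if $q\le0$.

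### 1.1. The Clifford–Fourier kernel

Let $e_1,\dots,e_m$ satisfy $e_ie_j+e_je_i=-2\delta_{ij}$. Put $\lambda=m/2-1$ and
$$\Gamma_y=-\sum_{i<j}e_ie_j(y_i\partial_{y_j}-y_j\partial_{y_i}),\qquad x\wedge y=\sum_{i<j}e_ie_j(x_iy_j-x_jy_i).$$
The fractional Clifford–Fourier kernel is
$$K^p(x,y)=e^{ip\Gamma_y}e^{-i\langle x,y\rangle}.$$
The kernel of Brackx, De Schepper and Sommen [BDS] is the case $p=\pi/2$.

For even $m$, De Bie and Xu [DX] wrote $K^{\pi/2}$ as a finite sum of Bessel functions and proved the sharp bound $C(1+|x|)^\lambda(1+|y|)^\lambda$. Fractional versions are in [DD, CH]. Constales, De Bie and Lian [CDL1] computed the Laplace transform of the kernel in all dimensions.

For odd $m$, integral representations were known [DX, CDL1], but the sharp bound was not. Finding formulas and bounds in this case is among the open problems in [DB, §4], and later work such as [DM] is restricted to even $m$.

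Write $u=\langle x,y\rangle$, $v=|x\wedge y|$, $\tilde J_\mu(z)=z^{-\mu}J_\mu(z)$ and
$$f_\lambda(s)=\sqrt{\pi/2}\;e^{-ius}(1-s^2)^{\lambda-1/2}\tilde J_{\lambda-1/2}\big(v\sqrt{1-s^2}\big).$$
Let $\mathcal I^qf(s)=\Gamma(q)^{-1}\int_s^1(s'-s)^{q-1}f(s')\,ds'$, continued analytically in $q$.

**Theorem A.** *Let $m\ge3$.*

*(i) For all real $p$,*
$$|K^p(x,y)|\le C_m\left(1+\frac{|x||y|\sin^2p}{1+|x\wedge y|\,|\sin p|}\right)^{\lambda}.$$
*If $p\notin\pi\mathbb Z$, the growth exponent of $K^p$ is $\lambda$.*

*(ii) For $0<p<\pi$,*
$$K^p=e^{ip\lambda}\Big[\sin p\;\mathcal I^{-\lambda}f_\lambda-i\lambda\,\mathcal I^{1-\lambda}f_\lambda+(x\wedge y)\,\mathcal I^{-\lambda}f_{\lambda+1}\Big](\cos p).$$
*For $p=\pi/2$, the three terms are given by*
$$\mathcal I^qf_\lambda(0)=\sqrt{\frac\pi2}\sum_{j\ge0}\frac{(-iu)^j}{j!}\,2^{\frac{q+j}2-1}\,\frac{\Gamma(\frac{q+j}2)}{\Gamma(q)}\,\tilde J_{\lambda+\frac{q+j-1}2}(v).\tag{1}$$

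The Gamma quotients are entire in $q$. For even $m$ the series terminate, and for odd $m$ they involve Bessel functions of quarter-integer order. By (i), the transform is an absolutely convergent integral on $L^1((1+|x|)^\lambda dx)$ in every dimension.

### 1.2. The (k,a)-generalized Fourier kernel

Let $R\subset\mathbb R^N$ be a reduced root system, not necessarily spanning, with $|\alpha|^2=2$. Let $s_\alpha$ be its reflections, $G$ the group they generate, and $k\ge0$ a $G$-invariant multiplicity. For $a>0$ put
$$\alpha(x)=\langle\alpha,x\rangle,\quad w(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2k_\alpha},\quad\gamma=\sum_{\alpha\in R_+}k_\alpha,\quad\nu=\gamma+\frac N2-1,\quad b=\frac2a.$$

By Rösler's theorem [R], the Dunkl kernel is $E(x,\eta)=\int e^{\langle x,\zeta\rangle}d\mathsf m_\eta(\zeta)$ for a probability measure $\mathsf m_\eta$ on the closed unit ball. The unitary transform $\mathcal F_{k,a}$ on $L^2(|x|^{a-2}w\,dx)$ of [BKØ] has, up to a constant, the kernel
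$$B_{k,a}(x,y)=\Gamma(b\nu+1)\Big(\frac2t\Big)^{b\nu}\sum_{l\ge0}e^{-i\pi bl/2}J_{b(l+\nu)}(t)\,P_l(\xi,\eta),\tag{2}$$
where $C_l^\nu$ is the Gegenbauer polynomial and
$$t=b(|x||y|)^{a/2},\qquad P_l(\xi,\eta)=\frac{l+\nu}{\nu}\int C_l^\nu(\langle\xi,\zeta\rangle)\,d\mathsf m_\eta(\zeta).$$

Deciding when $B_{k,a}$ is bounded is a basic problem of this theory; see [GIT1, §6], [GIT2] and [DLM]. The case $N=1$ is understood [GIT1, GIT2]. For $N=2$ and $k=0$ the kernel is always bounded [TT, Theorem 1.4]. **We therefore assume $N\ge2$ and $\nu>0$.** The following was known in this range.

- The kernel is bounded for $a=1,2$ [BKØ] and for $2/a\in\mathbb N$ [CDL2].
- It can grow polynomially when $k=0$ and $a=4$ [DLM].
- Taira and Tamori [TT, Theorem 1.4] proved an estimate that gives $|B_{k,a}|\lesssim(1+|x||y|)^{(a-1)\nu}$, and hence boundedness for $a\le1$.
- Taira [T] settled the dispersive estimate on cones over round spheres, a problem closely related to the case $k=0$.
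- For the Dunkl kernel ($a=2$), asymptotics and decay estimates are in [RdJ, La].

The general answer depends on the angles between the intersections of the mirrors. For unit vectors $\xi,\eta$ and $-1\le c<1$, define
$$\gamma(\xi,\eta)=\sum_{\alpha\in R_+:\ \alpha(\xi)\alpha(\eta)=0}k_\alpha,$$
$$\nu_*=\frac N2-1+\max_\xi\gamma(\xi,\xi),\qquad n(c)=\frac N2-1+\max_{\langle\xi,\eta\rangle>c}\gamma(\xi,\eta).$$

**Theorem B.** *Put*
$$\sigma=\begin{cases}2\nu_*,&0<a<2,\\ n\big(\cos\frac{2\pi}a\big),&a\ge2.\end{cases}$$
*The growth exponent of $B_{k,a}$ is $a\sigma/2-\nu$. In particular,*
$$B_{k,a}\text{ is bounded}\iff a\sigma\le2\nu.$$

**Examples.**

- If the roots with $k_\alpha>0$ do not span $\mathbb R^N$, then $\nu_*=n(c)=\nu$. The kernel is bounded exactly when $a\le1$ or $a=2$.
- For the dihedral group of order $2d\ge4$ on $\mathbb R^2$ with constant $k>0$, we have $\nu=dk$. Also $\sigma=2k$ for $a<2d$, and $\sigma=k$ for $a\ge2d$. The kernel is bounded exactly when $a\le d$ or $a=2d$.

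Let $\mathcal H=a^{-1}(|x|^a-|x|^{2-a}\Delta_k)$, where $\Delta_k$ is the Dunkl Laplacian.

**Corollary.** *The dispersive estimate*
$$\|e^{-is\mathcal H}\|_{L^1\to L^\infty}\lesssim|\sin s|^{-b\nu-1},\qquad0<|s|<\pi,$$
*holds if and only if $a\sigma\le2\nu$. In that case $\mathcal F_{k,a}$ maps $L^r$ to $L^{r'}$ for $1\le r\le2$, and $e^{-is\mathcal H}$ satisfies the local-in-time Strichartz estimates for all sharp $(b\nu+1)$-admissible pairs.*

*Proof.* For $0<s<\pi$, the modulus of the kernel of $e^{-is\mathcal H}$ is a constant multiple of $(\sin s)^{-b\nu-1}|B_{k,a}((\sin s)^{-b}x,y)|$; see [TT, §1.2]. Negative $s$ follow by taking adjoints. Now apply Theorem B, interpolation and [KT]. ∎

Thus for suitable $k$ the Strichartz estimates hold for some $a>2$, a range in which they were expected to fail [TT, Remark 1.2].

### 1.3. The radially deformed Clifford kernel

Let $m\ge3$ and $\cos\theta=\langle\xi,\eta\rangle$ with $0\le\theta\le\pi$. With $C_{-1}^{\lambda+1}=0$, put
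$$Z_l=\frac{l+\lambda}\lambda C_l^\lambda(\cos\theta),\qquad Z_l^\pm=\frac12Z_l\pm\Big(\frac12C_l^\lambda(\cos\theta)-(\xi\wedge\eta)\,C_{l-1}^{\lambda+1}(\cos\theta)\Big).$$
For $b>0$ and $\beta=(b-1)/2$, the kernel of De Bie, Ørsted, Somberg and Souček [DOSS] is
$$\mathcal K_b=t^{-b\lambda-\beta}\sum_{l\ge0}e^{-i\pi bl/2}\Big(J_{b(l+\lambda)+\beta}(t)Z_l^++e^{i\pi\beta}J_{b(l+\lambda)-\beta}(t)Z_l^-\Big),\qquad t=|x||y|.$$
This is the series in [DY, §2], whose deformation parameter is $1/b-1$. That paper gives integral formulas for odd integers $b$.

**Theorem C.** *The growth exponent of $\mathcal K_b$ is $(1-b)(m-1)/2$ for $b\le1$, and $(2m-3-b(m-1))/2$ for $b>1$. Thus $\mathcal K_b$ is bounded exactly when $b=1$ or $b\ge(2m-3)/(m-1)$.*

### 1.4. Method

Following [CDL1, CDL2], we take a Laplace transform in the radial variable. We then estimate the inversion integral on the line $\operatorname{Re}s=1/t$. For the Clifford kernels the Laplace transform is explicit.

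For general $k$ it is not explicit, but it solves a Fuchsian system. This system is the Laplace transform of the differential equation used by de Jeu [dJ]. The main work is to control its solution uniformly as the poles collide.

Implied constants may depend on the dimension, $R$, $k$, $a$ and $b$. In upper bounds they never depend on $\xi,\eta,t$ or $p$. We do not determine best constants.

## 2. Bessel series and their symbols

Let
$$\Pi=\{\psi=\psi_1-i\psi_2:\ 0<\psi_1<\pi,\ \psi_2>0\}.$$
The cosine maps $\Pi$ conformally onto the upper half-plane, and $\operatorname{Im}\cos\psi=\sin\psi_1\sinh\psi_2$. For $t\ge1$ put
$$\mathcal C_t=\{\psi\in\Pi:\ \operatorname{Im}\cos\psi=1/t,\ \psi_2\le1\}.$$

Let $\mu_l=\mu_0+bl$ with $\mu_0,b>0$. Let $p_l$ be vectors in a finite-dimensional space that grow at most polynomially in $l$, uniformly in any parameters. Define
$$U(t)=\sum_lp_le^{-i\pi\mu_l/2}J_{\mu_l}(t),\qquad H(\psi)=\sum_lp_le^{-i\mu_l\psi}.$$
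We call $H$ the *symbol* of $U$.

**Lemma 1.** *Fix $q>0$. The following hold uniformly in the parameters.*

*(a) If $U(t)=o(t^q)$, then $H(\psi)=o(\psi_2^{-q-1})$ as $\psi$ tends to a point of $(0,\pi)$.*

*(b) For $t\ge1$, $\ |U(t)|\lesssim1+\int_{\mathcal C_t}|H|\,|d\psi|$.*

*(c) For real $\vartheta$ and $\varepsilon=\operatorname{dist}(\vartheta,\mathcal C_t)$,*
$$\int_{\mathcal C_t}\frac{|d\psi|}{|\psi-\vartheta|^{q+1}}\lesssim\varepsilon^{-q},\qquad\varepsilon\gtrsim\frac1t,\qquad\varepsilon(\varepsilon+|\sin\vartheta|)\gtrsim\frac1t.$$

*(d) Suppose that for $\psi_2\le1$, $|H(\psi)|$ is dominated by a sum of boundedly many terms*
$$|\psi-\vartheta|^{-q-1}\qquad\text{or}\qquad|\psi-\vartheta|^{-q-1}(|\psi-\vartheta|+\sin\psi_1)^{-q},$$
*with $\vartheta$ real. Then $|U(t)|\lesssim t^q$ for $t\ge1$.*

*Proof.* The Laplace transform of $J_\mu$ is $(s+\sqrt{1+s^2})^{-\mu}/\sqrt{1+s^2}$. With $s=-i\cos\psi$ this reads
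$$e^{-i\mu\psi}=\sin\psi\int_0^\infty e^{it\cos\psi}e^{-i\pi\mu/2}J_\mu(t)\,dt.$$
For any $h>0$, Laplace inversion gives
$$e^{-i\pi\mu/2}J_\mu(t)=\frac1{2\pi}\int_{\operatorname{Im}\cos\psi=h}e^{-it\cos\psi}e^{-i\mu\psi}\,d\psi.$$
The contour consists of two arcs, each monotone in both coordinates, and $\sinh\psi_2\ge h$ on it. So the integral converges absolutely, and $|J_{\mu_l}(t)|\le C_he^{ht-c_hl}$ with $c_h>0$. We may therefore multiply both formulas by $p_l$ and sum.

The first formula gives (a). The second, with $h=1/t$, gives (b), because $|H|\lesssim e^{-\mu_0\psi_2}$ for $\psi_2\ge1$.

The length of $\mathcal C_t$ in a disc of radius $r$ is at most $8r$. Dyadic summation gives the first bound in (c). At the point of $\mathcal C_t$ nearest to $\vartheta$ we have $\psi_2\le\varepsilon$ and $\sin\psi_1\le\min(1,\varepsilon+|\sin\vartheta|)$. This gives the other two.

Part (d) follows from (b) and (c), since $\varepsilon+|\sin\vartheta|\le2|\psi-\vartheta|+\sin\psi_1$ on $\mathcal C_t$. ∎

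We also need an elementary estimate. Let $\theta\in[0,\pi]$, let $\operatorname{Im}\phi$ be bounded, and put $\delta=\operatorname{dist}(\phi,\pm\theta+2\pi\mathbb Z)$. Then
$$|\cos\phi-\cos\theta|\asymp\delta(\delta+\sin\theta),\qquad\delta+\sin\theta\asymp\delta+|\sin\phi|.\tag{3}$$
The second relation holds because the sine is Lipschitz on horizontal strips. For the first, reduce to $\operatorname{Re}\phi\in[0,\pi]$. Then $|\sin\frac{\phi-\theta}2|\asymp\delta$. The other factor $|\sin\frac{\phi+\theta}2|$ is at least as large, and it equals $\sin\theta+O(\delta)$.

All our kernels are bounded for $t\le1$, since $|J_\mu(t)|\le(t/2)^\mu/\Gamma(\mu+1)$ for $\mu\ge-1/2$ (for $\mathcal K_b$, note that $Z_0^-=0$). In upper bounds we may thus assume $t\ge1$.

## 3. The Clifford kernels

We have $\Gamma_y\langle x,y\rangle=x\wedge y$ and $(C_l^\lambda)'=2\lambda C_{l-1}^{\lambda+1}$. Hence
$$(\lambda-\Gamma_y)Z_l=(l+\lambda)(Z_l^+-Z_l^-).$$
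The operator $(\lambda-\Gamma_y)^2=\lambda^2-\Delta_{S^{m-1}}$ acts on $Z_l$ by $(l+\lambda)^2$. It follows that
$$(\lambda-\Gamma_y)Z_l^\pm=\pm(l+\lambda)Z_l^\pm.$$
Applying $e^{ip\Gamma_y}$ to Gegenbauer's expansion of the plane wave gives, with $t=|x||y|$,
$$K^p=e^{ip\lambda}\,\Gamma(\lambda+1)\Big(\frac2t\Big)^\lambda\sum_l(-i)^lJ_{l+\lambda}(t)\Big(e^{-ip(l+\lambda)}Z_l^++e^{ip(l+\lambda)}Z_l^-\Big).\tag{4}$$

For $\operatorname{Im}\phi<0$, the Gegenbauer generating function and its derivative give
$$Q^\pm(\phi):=\sum_lZ_l^\pm e^{-i(l+\lambda)\phi}=\frac{i\sin\phi\pm(\cos\phi-\cos\theta-\xi\wedge\eta)}{(2\cos\phi-2\cos\theta)^{\lambda+1}}.\tag{5}$$
These are the Cauchy kernels of [CDL1] in our coordinates. Since $|\xi\wedge\eta|=\sin\theta$, (3) gives
$$|Q^\pm(\phi)|\lesssim\delta^{-\lambda-1}(\delta+\sin\theta)^{-\lambda}.\tag{6}$$

### Proof of Theorem A(i)

By (4), $|K^p|$ is a constant times $t^{-\lambda}|U(t)|$, where $U$ has symbol
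$$H(\psi)=Q^+(\psi+p)+Q^-(\psi-p).$$
Lemma 1(b), Lemma 1(c) and (6) give
$$|K^p|\lesssim1+\sum_\vartheta\big[t\varepsilon(\varepsilon+\sin\theta)\big]^{-\lambda},\qquad\varepsilon=\operatorname{dist}(\vartheta,\mathcal C_t).$$
The sum runs over boundedly many $\vartheta\in\pm\theta\pm p+2\pi\mathbb Z$. For each of them, Lemma 1(c) gives
$$t\varepsilon(\varepsilon+\sin\theta+|\sin p|)\gtrsim1.$$
If $|\sin p|\le\varepsilon+\sin\theta$, then $t\varepsilon(\varepsilon+\sin\theta)\gtrsim1$. Otherwise $\varepsilon\gtrsim1/(t|\sin p|)$, and so
$$t\varepsilon(\varepsilon+\sin\theta)\gtrsim\frac{1+t\sin\theta\,|\sin p|}{t\sin^2p}.$$
This proves the bound.

For sharpness take $\theta=0$. Then $|Q^\pm(\phi)|\asymp\operatorname{dist}(\phi,2\pi\mathbb Z)^{-2\lambda-1}$. If $p\notin\pi\mathbb Z$, there is $\psi_1\in(0,\pi)$ for which exactly one of $\psi_1\pm p$ lies in $2\pi\mathbb Z$. For this $\psi_1$ we have $|H|\asymp\psi_2^{-2\lambda-1}$ as $\psi_2\to0$. By Lemma 1(a), $U(t)$ is not $o(t^{2\lambda})$. ∎

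### Proof of Theorem A(ii)

We use the classical solution of the wave equation on the sphere by spherical means. The connection of $K^p$ with wave equations appears in [CH]. Put
$$W_\lambda(p)=\Gamma(\lambda+1)\Big(\frac2t\Big)^\lambda\sum_l(-i)^lJ_{l+\lambda}(t)\,Z_l\,\frac{\sin p(l+\lambda)}{l+\lambda}.$$
Regrouping (4) gives
$$K^p=e^{ip\lambda}\big[W_\lambda'-i\lambda W_\lambda+(x\wedge y)W_{\lambda+1}\big].$$

The Dirichlet–Mehler formula [DLMF, 18.10.1] states that
$$\frac1{\Gamma(\lambda)}\int_0^p(\cos\phi-\cos p)^{\lambda-1}\cos((l+\lambda)\phi)\,d\phi=\frac{\sqrt\pi\,\sin^{2\lambda-1}p}{2^\lambda\Gamma(\lambda+\frac12)}\cdot\frac{C_l^\lambda(\cos p)}{C_l^\lambda(1)}.$$
The last quotient is the eigenvalue, on harmonics of degree $l$, of averaging over geodesic spheres of radius $p$. That average of the plane wave equals
$$2^{\lambda-1/2}\,\Gamma(\lambda+\tfrac12)\,e^{-iu\cos p}\,\tilde J_{\lambda-1/2}(v\sin p).$$
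In the variable $s=\cos p$ we therefore have $\mathcal I^\lambda(-\partial_sW_\lambda)=f_\lambda$. Since $W_\lambda$ vanishes at $s=1$, it follows that
$$W_\lambda(p)=\mathcal I^{1-\lambda}f_\lambda(\cos p),\qquad W_\lambda'(p)=\sin p\;\mathcal I^{-\lambda}f_\lambda(\cos p).$$
This proves the formula for $K^p$.

For $q>0$, formula (1) follows by expanding $e^{-ius}$ and using Sonine's integral
$$\int_0^1s^{2\kappa-1}(1-s^2)^\mu\tilde J_\mu\big(v\sqrt{1-s^2}\big)\,ds=2^{\kappa-1}\Gamma(\kappa)\tilde J_{\mu+\kappa}(v).$$
Both sides of (1) are entire in $q$, so it holds for all $q$. ∎

### Proof of Theorem C

We have $|\mathcal K_b|=t^{-b\lambda-\beta}|U(t)|$, where $U$ is a sum of two series with total symbol
$$H(\psi)=e^{-i\beta\psi}Q^+(b\psi)+e^{i\beta\psi}Q^-(b\psi).$$
Finitely many Bessel orders may be nonpositive. Removing those terms changes $U$ by $O(1)$ for $t\ge1$, and $H$ by $O(1)$ for $\psi_2\le1$. So Lemma 1 applies by linearity.

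If $b>1$, (6) gives $|H|\lesssim\delta^{-2\lambda-1}$. Hence $|U|\lesssim t^{2\lambda}$ by Lemma 1(d).

If $b\le1$, then $|\sin b\psi|\ge\sin b\psi_1\ge b\sin\psi_1$. By (3) and (6), $|H|\lesssim\delta^{-\lambda-1}(\delta+\sin\psi_1)^{-\lambda}$. Hence $|U|\lesssim t^\lambda$.

For sharpness, note that the scalar part of $H$ is
$$2i\,\frac{\cos\beta\psi\,\sin b\psi-\sin\beta\psi\,(\cos b\psi-\cos\theta)}{(2\cos b\psi-2\cos\theta)^{\lambda+1}}.$$
For $b>1$ take $\theta=\pi$ and $\psi_1=\pi/b$. For $b\le1$ take $\theta=b\pi/2$ and $\psi_1=\pi/2$. In both cases $\cos\beta\psi_1\ne0$. As $\psi_2\to0$, the scalar part has size $\psi_2^{-2\lambda-1}$ in the first case and $\psi_2^{-\lambda-1}$ in the second. By Lemma 1(a), both bounds on $U$ are sharp. ∎

## 4. A Fuchsian system

We turn to Theorem B. By (2), $|B_{k,a}|$ is a constant times $t^{-b\nu}|U(t)|$, where $U$ has symbol
$$H(\psi)=Q(b\psi),\qquad Q(\phi)=\sum_lP_l(\xi,\eta)e^{-i(l+\nu)\phi}.$$
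We must show that $\sup_{\xi,\eta}|U(t)|$ is $O(t^\sigma)$ and is not $o(t^\sigma)$.

We record three facts about $n(c)$.

- We have $0<\nu_*\le n(c)\le n(-1)\le2\nu_*$. This follows from $N\ge2$, $\nu>0$ and $\gamma(\xi,\eta)\le\gamma(\xi,\xi)+\gamma(\eta,\eta)$.
- For $c<0$, the maximum defining $n(c)$ equals the maximum over all pairs, since $\gamma(\xi,-\eta)=\gamma(\xi,\eta)$.
- For $c$ close to $1$, $n(c)=\nu_*$. This follows by compactness, since $\gamma(\xi,\eta)$ is upper semicontinuous and takes finitely many values.

For $g\in G$ and $z\notin(-\infty,1]$, put
$$d_g=\langle\xi,g\eta\rangle,\qquad L_g(z)=\int(z-\langle\xi,\zeta\rangle)^{-\nu-1}\,d\mathsf m_{g\eta}(\zeta).$$
Write $L=(L_g)_{g\in G}$, and let $e$ be the identity of $G$. The generating function used in (5) gives
$$Q(\phi)=2^{-\nu}i\sin\phi\;L_e(\cos\phi),\qquad\phi\in\Pi.\tag{7}$$

**Lemma 2.** *Let $(MY)_g=\frac N2Y_g+\sum_{\alpha\in R_+}k_\alpha Y_{s_\alpha g}$. Then*
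$$(z-d_g)L_g'(z)=-(ML(z))_g.\tag{8}$$

*Proof.* The Dunkl operators
$$T_\zeta f(x)=\partial_\zeta f(x)+\sum_{\alpha\in R_+}k_\alpha\,\alpha(\zeta)\,\frac{f(x)-f(s_\alpha x)}{\alpha(x)}$$
satisfy $T_\zeta E(\cdot,y)=\langle\zeta,y\rangle E(\cdot,y)$. Take $\zeta=x$ and use $E(s_\alpha x,y)=E(x,s_\alpha y)$. For $F_g(t)=E(-it\xi,g\eta)$ this gives
$$tF_g'+\gamma F_g-\sum_{\alpha\in R_+}k_\alpha F_{s_\alpha g}=-itd_gF_g.$$
For $\operatorname{Im}z>0$ we have
$$L_g(z)=\frac{e^{-i\pi(\nu+1)/2}}{\Gamma(\nu+1)}\int_0^\infty t^\nu e^{itz}F_g(t)\,dt.\tag{9}$$
Under (9), $tF_g'$ becomes $-(\nu+1)L_g-zL_g'$, and $itF_g$ becomes $L_g'$. Since $\nu+1-\gamma=N/2$, we obtain (8). It extends to all $z\notin(-\infty,1]$ by analytic continuation. ∎

The next lemma says that at height $\tau$, only the poles within distance $\tau$ affect the growth of $L$. Fix a real number $u$ and put
$$I(\tau)=\{g:|d_g-u|<\tau\}.$$
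Let $\rho(\tau)$ be the operator norm of the principal submatrix of $M$ indexed by $I(\tau)$. Set $\rho(\tau)=0$ if $I(\tau)$ is empty.

**Lemma 3.** *For $0<\tau_1<\tau_2$,*
$$|L(u+i\tau_1)|\le C\,|L(u+i\tau_2)|\,\exp\int_{\tau_1}^{\tau_2}\rho(\tau)\frac{d\tau}\tau,$$
*where $C$ depends only on $M$.*

*Proof.* The set $I(\tau)$ increases with $\tau$. Splitting into at most $|G|+1$ intervals, we may assume it equals a fixed set $I$ on $(\tau_1,\tau_2)$. Then $|d_g-u|\ge\tau_2$ for $g\notin I$. For $Y(\tau)=L(u+i\tau)$, equation (8) gives
$$|Y_I'|\le\frac{\rho|Y_I|+\|M\||Y_{I^c}|}\tau,\qquad|Y_{I^c}'|\le\frac{\|M\||Y|}{\tau_2}.$$
If $I$ is empty, Grönwall's inequality finishes the proof.

Otherwise $\rho\ge N/2\ge1$. Put $h=|Y_I|+(\tau_2/\tau)^{1/2}|Y_{I^c}|$, so that $|Y|\le h$ and $h(\tau_2)\le2|Y(\tau_2)|$. Almost everywhere,
$$|h'|\le\Big(\frac\rho\tau+\frac{2\|M\|}{\sqrt{\tau\tau_2}}\Big)h.$$
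The second term in the bracket has integral at most $4\|M\|$, so Grönwall's inequality applies again. ∎

The matrix $M$ is symmetric with nonnegative entries. So $\rho(\tau)$ is at most the largest row sum of the submatrix. Since $d_g-d_{s_\alpha g}=\alpha(\xi)\alpha(g\eta)$, we get, for nonempty $I(\tau)$,
$$\rho(\tau)\le\frac N2+\max_{g\in I(\tau)}\ \sum_{\alpha\in R_+:\ |\alpha(\xi)\alpha(g\eta)|\le2\tau}k_\alpha.\tag{10}$$

To use (10) we must pass from small products $\alpha(\xi)\alpha(\eta)$ to vanishing ones, with an error that is linear in $\tau$. For $A\subset R_+$ put
$$\Lambda_A(\xi,\eta)=\sum_{\alpha\in A}|\alpha(\xi)\alpha(\eta)|.$$

**Lemma 4.** *Let $c\ge0$, and let $X,Y$ be subspaces of $\mathbb R^N$. Suppose that $\langle\xi,\eta\rangle\le c|\xi||\eta|$ for all $(\xi,\eta)\in X\times Y$ with $\Lambda_A(\xi,\eta)=0$. Then there is $C$ such that*
$$\langle\xi,\eta\rangle\le c|\xi||\eta|+C\Lambda_A(\xi,\eta)\qquad\text{on }X\times Y.$$

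*Proof.* We use induction on $\dim X$. The case $X=0$ is trivial. By homogeneity and compactness, it suffices to prove the inequality near each pair $(\xi_0,\eta_0)$ of unit vectors. This is immediate unless $\Lambda_A(\xi_0,\eta_0)=0$ and $\langle\xi_0,\eta_0\rangle=c$, so assume both.

Consider the subspaces
$$X'=\{\xi\in X:\Lambda_A(\xi,\eta_0)=0\},\qquad Y'=\{\eta\in Y:\Lambda_A(\xi_0,\eta)=0\}.$$
The space $X'$ is cut out by the roots $\alpha\in A$ with $\alpha(\eta_0)\neq0$. Near $(\xi_0,\eta_0)$ these satisfy $|\alpha(\xi)|\lesssim\Lambda_A(\xi,\eta)$. The same holds for $Y'$, so $(\xi,\eta)$ lies within $O(\Lambda_A(\xi,\eta))$ of $X'\times Y'$. All terms of the inequality are locally Lipschitz. It therefore suffices to prove it on $X'\times Y'$.

By hypothesis, $\xi_0$ maximizes $\langle\cdot,\eta_0\rangle$ on the unit sphere of $X'$. Hence $\eta_0$ is orthogonal to $X_1=X'\cap\xi_0^\perp$. Likewise $\xi_0$ is orthogonal to $Y_1=Y'\cap\eta_0^\perp$.

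Write $\xi=r\xi_0+\xi_1$ and $\eta=r'\eta_0+\eta_1$ with $\xi_1\in X_1$ and $\eta_1\in Y_1$. The definitions of $X'$ and $Y'$ give $\Lambda_A(\xi,\eta)=\Lambda_A(\xi_1,\eta_1)$. By the induction hypothesis for $X_1,Y_1$ and the Cauchy–Schwarz inequality,
$$\langle\xi,\eta\rangle=crr'+\langle\xi_1,\eta_1\rangle\le c(rr'+|\xi_1||\eta_1|)+C\Lambda_A\le c|\xi||\eta|+C\Lambda_A.\qquad∎$$

**Proposition 5.** *Fix $c\in[-1,1)$. Let $z$ range over a bounded subset of the upper half-plane, and put $\Delta=\min_g|z-d_g|$. Uniformly in the unit vectors $\xi,\eta$,*
$$|L(z)|\lesssim\Delta^{-n(-1)-1},\tag{11}$$
$$|L(z)|\lesssim\Delta^{-n(c)-1}\big(\Delta+(\operatorname{Re}z-c)_+\big)^{-n(c)}.\tag{12}$$

*Proof.* Let $u=\operatorname{Re}z$. Consider a set $A\subset R_+$ with $\frac N2-1+\sum_Ak_\alpha>n(c)$.

If $c\ge0$, the definition of $n(c)$ gives the hypothesis of Lemma 4 with $X=Y=\mathbb R^N$. So $\langle\xi,\eta\rangle\le c+C\Lambda_A(\xi,\eta)$ for all unit vectors. If $c<0$, then $\Lambda_A$ has no zero on pairs of unit vectors. It is therefore bounded below, and the same inequality holds.

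Apply this to the sets of roots in (10) and the pairs $(\xi,g\eta)$, for which $d_g>u-\tau$. There are finitely many sets $A$, so we obtain constants $C_1,\tau_0>0$ such that
$$\rho(\tau)\le n(c)+1\quad\text{if }C_1\tau<u-c,\qquad\qquad\rho(\tau)\le n(-1)+1\quad\text{if }\tau\le\tau_0.$$
Since $n(-1)\le2n(c)$, for $\tau\le\tau_0$ we also have
$$\rho(\tau)\le n(c)+1+n(c)\,\mathbf 1_{\{C_1\tau\ge u-c\}}.$$
Finally, $I(\tau)$ is empty when $\operatorname{Im}z\le\tau\le\Delta/2$.

By its definition, $|L|\lesssim1$ at heights at least $\tau_0$. Lemma 3, applied between $\operatorname{Im}z$ and $\tau_0$, now gives (11) and (12). ∎

## 5. The upper bound in Theorem B

Let $\phi\in\Pi$ with $|\operatorname{Im}\phi|\le b$, and put $z=\cos\phi$. Write $d_g=\cos\theta_g$ with $\theta_g\in[0,\pi]$. Choose $g$ with $\Delta=|z-d_g|$, and put
$$\delta=|\phi-\theta_g|,\qquad\omega=\delta+|\sin\phi|.$$
By (3) and (7),
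$$\Delta\asymp\delta\omega,\qquad|Q(\phi)|\lesssim\omega|L(z)|.$$

**Case $a<2$.** Choose $0<c_0<c_1<1$ with $n(c_0)=\nu_*$.

If $\operatorname{Re}z\ge c_1$, then (12) with $c=c_0$ gives $|L|\lesssim\Delta^{-\nu_*-1}$. The same holds if $\operatorname{Re}z\le-c_1$, because $(\xi,z)\mapsto(-\xi,-\bar z)$ preserves $|L|$ and $\Delta$. In both situations
$$|Q|\lesssim\delta^{-\nu_*-1}\omega^{-\nu_*}\le\delta^{-2\nu_*-1}.$$
If $|\operatorname{Re}z|<c_1$, then $|\sin\phi|^2=|1-z^2|\gtrsim1$, and (11) again gives $|Q|\lesssim\delta^{-2\nu_*-1}$.

The $P_l$ are real, so $|Q|$ is invariant under $\phi\mapsto\phi+2\pi$ and $\phi\mapsto-\bar\phi$. Hence, for $-b\le\operatorname{Im}\phi<0$,
$$|Q(\phi)|\lesssim\sum_g\operatorname{dist}(\phi,\pm\theta_g+2\pi\mathbb Z)^{-\sigma-1}.$$
Lemma 1(d) gives $|U(t)|\lesssim t^\sigma$.

**Case $a\ge2$.** Now $b\le1$, so $\phi=b\psi$ lies in $\Pi$ whenever $\psi$ does. Since $\delta=b|\psi-\theta_g/b|$, by Lemma 1(d) it suffices to prove
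$$|Q(b\psi)|\lesssim\delta^{-\sigma-1}(\delta+\sin\psi_1)^{-\sigma}.\tag{13}$$
For $b=1$ this follows from (11) and $|\sin\psi|\ge\sin\psi_1$.

For $b<1$, use (12) with $c=\cos b\pi$. It gives
$$|Q(b\psi)|\lesssim\delta^{-\sigma-1}S^{-\sigma},\qquad S=\omega\big(\Delta+(\operatorname{Re}z-c)_+\big).$$
We have $\operatorname{Re}z=\cos b\psi_1+O(\psi_2^2)$ and $\psi_2^2\lesssim\delta^2\lesssim\Delta$. Also $\cos b\psi_1-c\gtrsim\pi-\psi_1$. Therefore
$$S\gtrsim\omega(\delta\omega+\pi-\psi_1).$$
If $\psi_1\le\pi/2$, then $S\gtrsim\omega\gtrsim\delta+\psi_1$. If $\psi_1\ge\pi/2$, then $\omega\gtrsim1$, so $S\gtrsim\delta+\pi-\psi_1$. This proves (13). ∎

## 6. The lower bound in Theorem B

### 6.1. The case $a<2$

Choose $\xi$ attaining $\nu_*$, and first take $\eta=\xi$. For real $z>1$, every $L_g(z)$ is positive. Moreover $L_{s_\alpha}=L_e$ whenever $\alpha(\xi)=0$. So (8) gives
$$(z-1)L_e'\le-(\nu_*+1)L_e.$$
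Thus $(z-1)^{\nu_*+1}L_e(z)$ is positive and nonincreasing, and it is bounded below as $z\downarrow1$. By (7) and continuity, $Q(-i\varepsilon)\gtrsim\varepsilon^{-2\nu_*-1}$.

Now $P_l(-\xi,\xi)=(-1)^lP_l(\xi,\xi)$. So the pair $(-\xi,\xi)$ satisfies $|Q(\pi-i\varepsilon)|\gtrsim\varepsilon^{-\sigma-1}$. Since $\pi/b\in(0,\pi)$, Lemma 1(a) shows that $U(t)$ is not $o(t^\sigma)$.

### 6.2. Nonvanishing of the Rösler–de Jeu constants

Let $\mathfrak C$ be the open positive chamber. For $\kappa>0$ put
$$\mathfrak C_\kappa=\{x:\alpha(x)>\kappa|x|\text{ for all }\alpha\in R_+\}.$$
Rösler and de Jeu [RdJ, Theorem 1] proved that there are constants $v_g$, not all zero, such that for all $y\in g\mathfrak C$ and $\kappa>0$,
$$\lim_{x\in\mathfrak C_\kappa,\ |x|\to\infty}\sqrt{w(x)w(y)}\;e^{-i\langle x,y\rangle}E(ix,y)=v_g.\tag{14}$$

**Lemma 6.** *Every $v_g$ is nonzero.*

*Proof.* Suppose $v_g=0$. Fix a nonempty cone $\mathfrak C_\kappa$ and a point $x_0\neq0$ in it. Put
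$$\Phi(x,y)=\sqrt{w(x)w(y)}\,E(-ix,y).$$
For each $y\in g\mathfrak C$, the function $\Phi(\cdot,y)$ is bounded on $\mathfrak C_\kappa$ and tends to zero at infinity there. By Baire's theorem, $\Phi$ is bounded on $\mathfrak C_\kappa\times D$ for some ball $D=B(y_0,r)\subset g\mathfrak C$.

By the Plancherel theorem for the Dunkl transform [dJ], a constant multiple $\mathcal T$ of the operator with kernel $\Phi$ is unitary on $L^2(dx)$. For $f\in C_c^\infty(\mathfrak C)$, it sends
$$w^{1/2}T_\zeta(w^{-1/2}f)=\partial_\zeta f-\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\zeta)}{\alpha(x)}f(s_\alpha x)$$
to $i\langle\zeta,y\rangle\mathcal Tf$.

Choose $\chi\in C_c^\infty(\mathbb R^N)$ with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2<r/2$. Put $f_s(x)=e^{i\langle x,y_0\rangle}\chi(x-sx_0)$. For large $s$, this function is supported in $\mathfrak C_\kappa$, and
$$\big\||y-y_0|\,\mathcal Tf_s\big\|_2=\|\nabla\chi\|_2+O(1/s)<r/2.$$
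Hence $\int_D|\mathcal Tf_s|^2\ge3/4$. But $\mathcal Tf_s\to0$ pointwise and boundedly on $D$, a contradiction. ∎

Let $\xi,\eta$ be regular, meaning that no root vanishes on either. By (14), Lemma 6 and $G$-invariance, $t^\gamma e^{itd_e}F_e(t)$ tends to a limit of modulus comparable to $(w(\xi)w(\eta))^{-1/2}$. Inserting this in (9) gives
$$\lim_{\tau\downarrow0}\tau^{N/2}|L_e(d_e+i\tau)|\asymp\big(w(\xi)w(\eta)\big)^{-1/2},\tag{15}$$
with constants independent of $\xi$ and $\eta$.

### 6.3. The case $a\ge2$

Choose unit vectors $\xi_0,\eta_0$ at an angle $\theta_0<b\pi$ with
$$\frac N2-1+\gamma(\xi_0,\eta_0)=\sigma.$$
We may assume $\theta_0>0$, because $\gamma(\xi_0,\eta)\ge\gamma(\xi_0,\xi_0)$ for every $\eta$.

Let $G_0$ be the subgroup fixing both vectors, and let $\gamma_0$ be the sum of $k_\alpha$ over the positive roots vanishing on both. Then
$$\gamma(\xi_0,\eta_0)=\gamma(\xi_0,\xi_0)+\gamma(\eta_0,\eta_0)-\gamma_0.$$

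We perturb to a regular pair and use Lemma 3 to carry (15) away from the real axis. Let $\xi$ and $\eta$ be the normalizations of $\xi_0+\varepsilon\xi_1$ and $\eta_0+\varepsilon\eta_1$. Up to a factor tending to $1$, the difference $d_g-d_e$ is a polynomial in $\varepsilon$. Its linear and quadratic coefficients are
$$\langle\xi_1,(g-1)\eta_0\rangle+\langle(g^{-1}-1)\xi_0,\eta_1\rangle\qquad\text{and}\qquad\langle\xi_1,(g-1)\eta_1\rangle.$$
Fix generic $\xi_1,\eta_1$, so that the first is nonzero for all $g\notin G_0$ and the second is nonzero for all $g\ne e$. Then for some $\kappa>0$ and all small $\varepsilon>0$,
$$|d_g-d_e|\ge\kappa\varepsilon\quad(g\notin G_0),\qquad\qquad|d_g-d_e|\ge\kappa\varepsilon^2\quad(g\ne e).$$
Taking $g=s_\alpha$ shows that $\xi$ and $\eta$ are regular.

Apply Lemma 3 with $u=d_e$. For $\tau\le\kappa\varepsilon^2$ we have $I(\tau)=\{e\}$, so $\rho=N/2$. For $\tau\le\kappa\varepsilon$ we have $I(\tau)\subset G_0$, so the row sum bound gives $\rho\le N/2+\gamma_0$. Hence, for $\tau<\kappa\varepsilon^2$,
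$$\tau^{N/2}|L(d_e+i\tau)|\lesssim\varepsilon^{N/2-\gamma_0}\,|L(d_e+i\kappa\varepsilon)|.$$
Let $\tau\to0$. By (15), the lower limit of the left side is at least a constant times $\varepsilon^{-\gamma(\xi_0,\xi_0)-\gamma(\eta_0,\eta_0)}$. Therefore
$$|L(d_e+i\kappa\varepsilon)|\gtrsim\varepsilon^{-N/2-\gamma(\xi_0,\eta_0)}=\varepsilon^{-\sigma-1}.$$

Some component $L_g$ satisfies the same lower bound, and $L_g$ is the function $L_e$ of the pair $(\xi,g\eta)$. Write $d_e+i\kappa\varepsilon=\cos b\psi$. As $\varepsilon\to0$ we have $\psi\to\theta_0/b\in(0,\pi)$, $\psi_2\asymp\varepsilon$ and $|\sin b\psi|\asymp1$. By (7), the symbol of the pair $(\xi,g\eta)$ satisfies
$$|H(\psi)|\gtrsim\psi_2^{-\sigma-1}.$$
By Lemma 1(a), $\sup_{\xi,\eta}|U(t)|$ is not $o(t^\sigma)$. This completes the proof of Theorem B. ∎
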